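\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Sharp weighted Strichartz inequalities]{Sharp and Sharpened Weighted Strichartz Inequalities in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the mass-critical estimate $\||x|^{-2/q}e^{it\Delta}f\|_{L^q_tL^2_x}\le K\|f\|_2$ for every real $2<q<\infty$ and every dimension $d\ge2$. Centered Gaussians are the only maximizers, and the deficit controls the squared distance to them with an explicit constant. We deduce a continuum of sharp and sharpened Galilean invariant Strichartz inequalities for the Riesz energies of the density, whose maximizers are exactly the Gaussians. The data are arbitrary complex functions in $L^2(\R^d)$.
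\end{abstract}

\maketitle

\section{Introduction}

Consider the Schr\"odinger equation in $\R^d$,
\[
{\rm (SE)}\qquad \partial_tu(x,t)=i\Delta u(x,t),\qquad u(x,0)=f(x).
\]
Its solutions obey the Strichartz estimates
\begin{equation}\label{St}
\|u\|_{L^q_tL^p_x}\le C\|f\|_{L^2(\R^d)},\qquad \frac dp+\frac2q=\frac d2,
\end{equation}
for $p,q\ge2$ and $(p,q,d)\ne(\infty,2,2)$; see \cite{KT}. A central question of sharp restriction theory is whether the best constant is attained by the Gaussians
\[
\mathfrak G=\{ae^{-b|x|^2+v\cdot x}:\ a,b\in\C,\ \re b>0,\ v\in\C^d\}.
\]

Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ} showed that it is for $(p,q,d)=(6,6,1)$ and $(4,4,2)$. The case $(4,8,1)$ is due to Carneiro \cite{Ca} and to Bennett, Bez, Carbery and Hundertmark \cite{BBCH}. All these proofs use that the exponents are even. Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO} recently found that for $d\le4$ Gaussians are not maximizers when $p$ exceeds an explicit threshold, and that they are local maximizers below it. The global question is left open there.

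Two other estimates with the same invariances under scaling and time translation have known sharp forms when $d\ge3$. The first is the smoothing estimate of Kato and Yajima \cite{KY},
\begin{equation}\label{KY}
\int_\R\int_{\R^d}\frac{|u(x,t)|^2}{|x|^2}\d x\d t\le\frac{\pi}{d-2}\|f\|_2^2.
\end{equation}
The constant was found by Simon \cite{Si}, and every radial function attains it; see \cite{Wa,BS,OR}. The second is the estimate of Ozawa and Tsutsumi \cite{OT} for $(-\Delta)^{(2-d)/4}|u|^2$ in $L^2(\R^{d+1})$, which Gaussians maximize; see also \cite{BBJP}. Both are $L^2$ estimates in time and can be computed with Plancherel's theorem.

Gon\c{c}alves \cite{Gon} used Laguerre expansions to sharpen the case $(4,4,2)$ of \eqref{St} for radial data, adding a term that measures the distance to Gaussians. He asked about non-radial data and other exponents. For the three even cases of \eqref{St}, later results of this kind appear in \cite{GZ,GN,GNO,Su}.

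In this paper we obtain sharp and sharpened inequalities for a continuum of time exponents, in every dimension $d\ge2$ and for all data. We also begin with Laguerre expansions, but we use them to transfer the problem to the hyperbolic plane. There, rearrangement arguments take the place of even exponents and of Plancherel's theorem in time.

\subsection{Main results}
Let $\G=\{ae^{-b|x|^2}:a,b\in\C,\ \re b>0\}$ be the family of centered Gaussians, and let $\Dist$ denote distance in $L^2$. For $d\ge2$ and $0<\sigma<1$ we put $\lambda=\sigma(1-\sigma)$ and
\[
K^2=\Big(\frac\pi2\Big)^{\sigma}\frac{\Gamma(d/2-\sigma)}{\Gamma(d/2)},
\qquad
\gamma=\begin{cases}\lambda/(750\,d)&\text{if }d\ge3,\\ \lambda^2/500&\text{if }d=2.\end{cases}
\]

\begin{theorem}\label{thm-weight}
Let $d\ge2$, $2<q<\infty$ and $\sigma=2/q$. If $u$ solves {\rm (SE)} with $0\ne f\in L^2(\R^d)$, then
\[
\big\||x|^{-2/q}u\big\|_{L^q_tL^2_x}\le K\|f\|_2\bigg[1-\gamma\,\frac{\Dist^2(f,\G)}{\|f\|_2^2}\bigg]^{1/2}.
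\]
Moreover, the left side equals $K\|f\|_2$ if and only if $f\in\G$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item This is the sharp form of the whole line of estimates joining \eqref{KY} to the conservation of mass. Interpolating the two endpoints does not give the constant $K$. At those endpoints the maximizers form infinite dimensional spaces, while in between only Gaussians remain.
\item For $d\ge3$ the dependence of $\gamma$ on $d$ and $q$ is optimal up to an absolute factor; see Section \ref{final}.
\end{enumerate}

The same constant controls a stronger norm in the angular variable. Let $M_pu(x,t)$ be the $L^p$ norm of $\omega\mapsto u(|x|\omega,t)$ with respect to the normalized measure on $\mathbb S^{d-1}$.

\begin{corollary}\label{cor-ang}
In the setting of Theorem \ref{thm-weight}, let $p=2(d-\sigma)/(d-2\sigma)$. Then
\[
\big\||x|^{-2/q}M_pu\big\|_{L^q_tL^2_x}\le K\|f\|_2,
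\]
with equality for $f\in\G$.
\end{corollary}

Our second theorem has no preferred origin. It is invariant under all the symmetries of \eqref{St}.

\begin{theorem}\label{thm-riesz}
Let $d\ge2$ and $0<\sigma<1$. There is a constant $c_d>0$, depending only on $d$, such that if $u$ solves {\rm (SE)} with $0\ne f\in L^2(\R^d)$, then
\begin{multline*}
\bigg[\int_\R\bigg(\iint_{\R^d\times\R^d}\frac{|u(x,t)|^2|u(y,t)|^2}{|x-y|^{2\sigma}}\d x\d y\bigg)^{1/\sigma}\d t\bigg]^{\sigma}\\
\le 2^{-\sigma}K^2\|f\|_2^4\bigg[1-c_d\gamma\,\frac{\Dist^2(f,\mathfrak G)}{\|f\|_2^2}\bigg].
\end{multline*}
The left side equals $2^{-\sigma}K^2\|f\|_2^4$ if and only if $f\in\mathfrak G$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Let $q=4/\sigma$ and $p=2d/(d-\sigma)$. Estimate \eqref{St} bounds the density $|u|^2$ in $L^{q/2}_tL^{p/2}_x$. Theorem \ref{thm-riesz} concerns the estimate in which $L^{p/2}_x$ is replaced by the larger space $\dot H^{\sigma-d/2}_x$ of the same scaling. In this form, Gaussians are the only maximizers for every $4<q<\infty$ and every $d\ge2$.
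\item Letting $\sigma\to1$ gives the sharp Ozawa--Tsutsumi inequality when $d\ge3$. When $d=2$, multiplying by $1-\sigma$ and letting $\sigma\to1$ gives the sharp inequality $\|u\|_{L^4(\R^3)}^4\le\frac14\|f\|_2^4$.
\end{enumerate}

Both theorems come from a vector-valued inequality. For a separable complex Hilbert space $\HH$, whose norm we also write as $|\cdot|$, let
\[
\G_\HH=\{e^{-b|x|^2}a:\ a\in\HH,\ \re b>0\}.
\]

\begin{theorem}\label{thm-gen}
Let $d\ge2$ and $0<\sigma<1$. If $u$ solves {\rm (SE)} with $f\in L^2(\R^d;\HH)$, then
\begin{equation}\label{gen}
S(f):=\bigg[\int_\R\bigg(\int_{\R^d}\frac{|u(x,t)|^2}{|x|^{2\sigma}}\d x\bigg)^{1/\sigma}\d t\bigg]^{\sigma}
\le K^2\Big[\|f\|_2^2-\gamma\Dist^2(f,\G_\HH)\Big].
\end{equation}
Moreover, $S(f)=K^2\|f\|_2^2$ if and only if $f\in\G_\HH$.
\end{theorem}

Theorem \ref{thm-weight} is the case $\HH=\C$. To prove Theorem \ref{thm-gen} we write the dual form of $S(f)$ as an integral over the hyperbolic disc of a product of two nonnegative functions. One depends only on the data, and is controlled by the concentration inequality of Kulikov \cite{Ku} and Ramos and Tilli \cite{RT}. The other depends only on the dual function of time, and we control it by the competing symmetries method of Carlen and Loss \cite{CL}. The two bounds have a common extremal configuration, which corresponds to a Gaussian.

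\subsection{The Lebesgue norms}
We do not determine the best constant in \eqref{St} for any new exponent. In particular, we do not settle the conjecture of \cite{HZ} that Gaussians are maximizers when $p=q$ and $d\ge3$. The norms above are weaker than the Lebesgue norms of the same scaling, or than their Lorentz refinements. Section \ref{final} indicates where the method stops.

\section{Preliminaries}
We write $\d\zeta$ for the normalized measure on the unit circle $\T$. On the unit disc $\D$ we use the invariant measure and the Poisson kernel
\[
\d\mu(z)=\frac{\d A(z)}{\pi(1-|z|^2)^2},\qquad P(z,\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}.
\]
The disc of radius $|z|$ about the origin has measure $m(z)=|z|^2/(1-|z|^2)$. We also use the half-plane coordinates
\[
w=\frac{1+z}{1-z}=s+i\tau,\qquad \frac{1+\zeta}{1-\zeta}=i\xi,
\]
in which
\begin{equation}\label{cayley}
\d\mu=\frac{\d s\d\tau}{4\pi s^2},\quad \d\zeta=\frac{\d\xi}{\pi(1+\xi^2)},\quad
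P(z,\zeta)=\frac{s(1+\xi^2)}{s^2+(\tau-\xi)^2},\quad P(z,1)=s.
\end{equation}

\subsection{Inequalities for the Poisson kernel}
Fix $0<\sigma<1$ and let $a=1/(1-\sigma)$. For $\phi\in L^a(\T)$ define
\[
h_\phi(z)=\int_\T P(z,\zeta)^\sigma\phi(\zeta)\d\zeta.
\]
The function $h_1$ is radial, and we write $h_1(z)=\eta(m(z))$.

\begin{lemma}\label{lem-eta}
The function $\eta$ decreases to $0$ at infinity, and $-\eta'(m)\ge\lambda(1+m)^{-2}$ for all $m>0$.
\end{lemma}

\begin{proof}
The invariant Laplacian $(1-|z|^2)^2\partial_z\partial_{\bar z}$ equals $s^2(\partial_s^2+\partial_\tau^2)$. It therefore multiplies $P(z,1)^\sigma=s^\sigma$ by $-\lambda$, and by rotation it does the same to $h_1$. On radial functions it acts as $\partial_m\,m(1+m)\,\partial_m$, so
\[
-m(1+m)\eta'(m)=\lambda\int_0^m\eta(r)\d r.
\]
Hence $\eta$ is decreasing and $-\eta'(m)\ge\lambda\eta(m)/(1+m)$. Since $\int_\T\log|\zeta-z|\d\zeta=0$, Jensen's inequality gives $\eta(m)\ge(1+m)^{-\sigma}$, and the lower bound follows.

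Finally, as $z\to1$ the functions $P(z,\cdot)^\sigma$ tend to $0$ almost everywhere and stay bounded in $L^{1/\sigma}(\T)$. So their integrals tend to $0$.
\end{proof}

The next lemma says that the constant function has the most concentrated transform. Sharp bounds for Lebesgue norms of such transforms were obtained by Hang, Wang and Yan \cite{HWY} and by Chen \cite{Ch}. We need a bound on every set of finite measure, and we follow the scheme of \cite{CL}.

\begin{lemma}\label{lem-poisson}
Let $\phi\ge0$ with $\|\phi\|_{L^a(\T)}=1$, and let $E\subset\D$ have $\mu(E)=m<\infty$. Then
\[
\int_Eh_\phi\d\mu\le\int_0^m\eta(r)\d r.
\]
\end{lemma}

\begin{proof}
Let $M(\phi)$ be the supremum of the left side over all sets of measure $m$. By Lemma \ref{lem-eta}, the right side is $M(1)$. The functional $M$ is invariant under rotations of $\T$. H\"older's inequality gives $|h_\phi|\le\|\phi\|_a$, so $M$ is continuous on $L^a$. We may thus assume that $\phi\le N$ for some constant $N$.

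Put $\widetilde\phi(\xi)=(1+\xi^2)^{-1/a}\phi(\zeta)$. By \eqref{cayley},
\[
\|\phi\|_a^a=\frac1\pi\int_\R\widetilde\phi^{\,a}\d\xi,\qquad
h_\phi=\frac1\pi\int_\R\Big(\frac{s}{s^2+(\tau-\xi)^2}\Big)^\sigma\widetilde\phi(\xi)\d\xi.
\]
Let $V\phi$ be the function on $\T$ that corresponds to the symmetric decreasing rearrangement of $\widetilde\phi$. For each $s$, apply Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} in the variables $\tau$ and $\xi$. Steiner symmetrization of $E$ in $\tau$ preserves $\mu(E)$, so we obtain
\[
M(\phi)\le M(V\phi).
\]

The map $V$ preserves order and the $L^a$ norm, and it fixes constants. It does not increase $L^a$ distances. Furthermore, since $\widetilde1$ is strictly symmetric decreasing, the equality $\|V\psi-1\|_a=\|\psi-1\|_a$ forces $V\psi=\psi$; see \cite[Theorem 3.5]{LL}.

Let $U$ be the rotation by an angle $\theta$ with $\theta/\pi$ irrational, and let $\phi_n=(VU)^n\phi$. Then $M(\phi_n)$ is nondecreasing, and $\|\phi_n-1\|_a$ decreases to a limit $L$. For $n\ge1$ the functions $\widetilde\phi_n$ are symmetric decreasing and bounded by $N(1+\xi^2)^{-1/a}$. By Helly's theorem and dominated convergence, a subsequence of $\phi_n$ converges in $L^a$ to some $\psi$ with $V\psi=\psi$. We have
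\[
\|VU\psi-1\|_a=L=\|\psi-1\|_a=\|U\psi-1\|_a,
\]
and so $VU\psi=U\psi$.

Thus both $\psi$ and $U\psi$ are invariant under $\zeta\mapsto\bar\zeta$. It follows that $\psi$ is invariant under the rotation by $2\theta$, and is therefore constant. Its norm is $1$, so $\psi=1$ and $M(\phi)\le M(1)$.
\end{proof}

\subsection{Inequalities for holomorphic functions}
For real $k\ge1$ let $b_n(k)=(k)_n/n!$, where $(k)_n=k(k+1)\cdots(k+n-1)$. Let $A_k$ be the space of holomorphic functions $F(z)=\sum a_nz^n$ from $\D$ to $\HH$ with
\[
\|F\|_k^2=\sum_{n\ge0}\frac{|a_n|^2}{b_n(k)}<\infty.
\]
To each $F$ we attach the function
\[
Q(z)=|F(z)|^2(1-|z|^2)^k.
\]
We use the following standard facts. We have $Q\le\|F\|_k^2$, and $Q$ vanishes at the boundary. If $k>1$, then $\|F\|_k^2=(k-1)\int Q\d\mu$. If $\varphi$ is an automorphism of $\D$, the map $F\mapsto(\varphi')^{k/2}F\circ\varphi$ is unitary and replaces $Q$ by $Q\circ\varphi$.

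The concentration inequality of Ramos and Tilli \cite{RT}, which also follows from Kulikov's theorem \cite{Ku}, states that for scalar $F$ and $k>1$,
\begin{equation}\label{FK}
\int_EQ\d\mu\le\|F\|_k^2\int_0^{\mu(E)}\frac{\d r}{(1+r)^k}
\end{equation}
for every $E\subset\D$ of finite measure. Summing over coordinates extends this to $\HH$-valued $F$. Since $\|F\|_k\le\|F\|_1$, letting $k\downarrow1$ extends it to $k=1$.

Let $Q^*$ be the decreasing rearrangement of $Q$ on $(0,\infty)$ with respect to $\mu$. When $\|F\|_k=1$ we put $Q_0(r)=(1+r)^{-k}$ and
\begin{equation}\label{defD}
D(m)=\int_0^m\big(Q_0(r)-Q^*(r)\big)\d r.
\end{equation}
Then \eqref{FK} says that $D\ge0$. We need a quantitative form of this. Stability theorems for \eqref{FK} and its analogue in Fock space are proved in \cite{GKMR,FNT}. The elementary version below is explicit and uniform in $k$ and $\HH$.

\begin{lemma}\label{lem-stab}
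Let $k\ge1$, $\|F\|_k=1$ and $T=\max Q$. Then
\[
J:=\int_0^\infty\frac{D(m)}{(1+m)^2}\d m\ge\frac{1-T}{500\,k^2}.
\]
\end{lemma}

\begin{proof}
Write $\delta=1-T$. Suppose first that $\delta\ge1/16$. From $Q_0(r)\ge1-kr$ and $Q^*\le T$ we get $D(m)\ge\delta m-km^2/2$. Integrating over $[0,2\delta/k]$ gives
\[
J\ge\frac{2\delta^3}{3k^2(1+2\delta)^2}\ge\frac{\delta}{486\,k^2}.
\]

Now let $\delta\le1/16$, and put
\[
\nu=(2k-1)\int_\D Q^2\d\mu=\|F\otimes F\|_{2k}^2,
\]
where $(F\otimes F)(z)=F(z)\otimes F(z)$. We have $Q_0^2-(Q^*)^2\le2Q_0(Q_0-Q^*)$, and $Q_0(r)=\int_r^\infty k(1+m)^{-k-1}\d m$. By Fubini's theorem,
\begin{equation}\label{nuJ}
\frac{1-\nu}{2k-1}=\int_0^\infty\big(Q_0^2-(Q^*)^2\big)\d r\le2k\int_0^\infty\frac{D(m)}{(1+m)^{k+1}}\d m\le2kJ.
\end{equation}

After an automorphism we may assume that $Q$ is largest at the origin. Then $|a_0|^2=T$, and $\nabla Q(0)=0$ gives $\langle a_1,a_0\rangle=0$. Let $G=F-a_0$, so that $\|G\|_k^2=\delta$. The identity $\sum_{i+j=n}b_i(k)b_j(k)=b_n(2k)$ and the Cauchy--Schwarz inequality give $\|G\otimes G\|_{2k}\le\delta$.

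The ratio $b_n(k)/b_n(2k)$ equals $1/2$ for $n=1$, and it is at most $1/3$ for $n\ge2$. Therefore
\[
\|a_0\otimes G+G\otimes a_0\|_{2k}^2=\sum_{n\ge1}\frac{2T|a_n|^2+2|\langle a_n,a_0\rangle|^2}{b_n(2k)}\le\frac43T\delta.
\]
The constant $a_0\otimes a_0$ is orthogonal to the other terms of $F\otimes F$, so $\nu\le T^2+(\sqrt{4T\delta/3}+\delta)^2$. Since $(T+\delta)^2=1$, we obtain
\[
1-\nu\ge\delta\Big(\frac23T-\frac4{\sqrt3}\sqrt{T\delta}\Big)\ge\delta\Big(\frac58-\frac{\sqrt5}4\Big)\ge\frac\delta{16}.
\]
With \eqref{nuJ} this gives $J\ge\delta/(64k^2)$.
\end{proof}

Theorem \ref{thm-riesz} needs the analogous fact in Fock space. Write $x_\pm=(x\pm y)/\sqrt2$. For $\re b>0$ let $\Pi_b$ be the orthogonal projection of $L^2(\R^{2d})$ onto the functions of the form $\Theta(x_+)e^{-b|x_-|^2}$.

\begin{lemma}\label{lem-fock}
There is $c_d>0$ such that, whenever $\|f\|_{L^2(\R^d)}=1$ and $\re b>0$,
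\[
1-\|\Pi_b(f\otimes f)\|_2^2\ge c_d\Dist^2(f,\mathfrak G).
\]
\end{lemma}

\begin{proof}
Dilations and multiplication by $e^{i\beta|x|^2}$ preserve $\mathfrak G$ and reduce the problem to $b=1/2$. Let $F(z)=\sum c_\alpha z^\alpha/\sqrt{\alpha!}$ be the Bargmann transform of $f$, where the $c_\alpha$ are its Hermite coefficients. In this proof norms are taken in Fock space, $\C^d$ carries Lebesgue measure divided by $\pi^d$, and $Q(z)=|F(z)|^2e^{-|z|^2}$.

Each value $Q(z)$ is the squared inner product of $f$ with a normalized element of $\mathfrak G$. So if $T=\max Q$ and $\delta=1-T$, then $\Dist^2(f,\mathfrak G)\le\delta$. The Bargmann transform commutes with orthogonal changes of variables, and it turns $\Pi_{1/2}$ into restriction to $z_-=0$. Hence
\[
\nu:=\|\Pi_{1/2}(f\otimes f)\|_2^2=\big\|F(\cdot/\sqrt2)^2\big\|^2=2^d\int Q^2.
\]

After a phase space translation, $Q$ is largest at $0$. Then $G=F-F(0)$ vanishes to second order and $\|G\|^2=\delta$. Consequently $\|G(\cdot/\sqrt2)\|^2\le\delta/4$ and $\|G(\cdot/\sqrt2)^2\|\le\delta$. This gives $\nu\le T^2+(\sqrt{T\delta}+\delta)^2$. For $\delta\le1/16$ it follows that
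\[
1-\nu\ge\delta\big(T-2\sqrt{T\delta}\big)\ge\delta/4.
\]

For $\delta\ge1/16$ we use the theorem of Nicola and Tilli \cite{NT}. It states that $\int_EQ\le\int_0^{|E|}Q_0(r)\d r$ for every $E\subset\C^d$ of finite measure, where now $Q_0(r)=\exp(-(d!\,r)^{1/d})$. Thus the function $D$ defined as in \eqref{defD} is nonnegative. Because $Q^*$ is decreasing, this implies $\int(Q_0-Q^*)Q^*\ge0$. Therefore
\[
2^{-d}(1-\nu)=\int_0^\infty(Q_0-Q^*)(Q_0+Q^*)\d r\ge\int_0^\infty D(m)\,|Q_0'(m)|\d m.
\]
Finally, $D(m)\ge\int_0^m(Q_0(r)-\frac{15}{16})\d r$, which is positive for small $m$. So $1-\nu$ is bounded below by a positive constant depending only on $d$.
\end{proof}

\subsection{Laguerre polynomials}
For $k\ge1$ the functions
\[
e_n(y)=\Big(\frac{n!}{\Gamma(n+k)}\Big)^{1/2}L_n^{k-1}(y)\,y^{(k-1)/2}e^{-y/2}
\]
form an orthonormal basis of $L^2(0,\infty)$. Given $g=\sum c_ne_n$ with $c_n\in\HH$, define
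\begin{equation}\label{defFI}
F(z)=\sum_{n\ge0}c_n\sqrt{b_n(k)}\,z^n,\qquad
I(\zeta)=\int_0^\infty\Big|\sum_{n\ge0}c_n\zeta^ne_n(y)\Big|^2y^{-\sigma}\d y.
\end{equation}
Then $\|F\|_k=\|g\|_2$. The next identity connects the two previous subsections.

\begin{lemma}\label{lem-rep}
With $Q$ attached to $F$ as above,
\begin{equation}\label{Qrep}
Q(z)=\frac{s^k}{\Gamma(k)}\Big|\int_0^\infty g(y)\,y^{(k-1)/2}e^{-yw/2}\d y\Big|^2.
\end{equation}
For every $\zeta\in\T$ we have, as an identity in $[0,\infty]$,
\begin{equation}\label{Irep}
I(\zeta)=\frac{\Gamma(k)}{\Gamma(k-1+\sigma)}\int_\D Q(z)P(z,\zeta)^\sigma\d\mu(z).
\end{equation}
\end{lemma}

\begin{proof}
The generating function $\sum L_n^{k-1}(y)z^n=(1-z)^{-k}e^{-yz/(1-z)}$ gives
\[
\sum_{n\ge0}\sqrt{b_n(k)}\,e_n(y)z^n=\Gamma(k)^{-1/2}(1-z)^{-k}y^{(k-1)/2}e^{-yw/2},
\]
with convergence in $L^2(0,\infty)$. Integrating against $g$ and using $s=(1-|z|^2)/|1-z|^2$ proves \eqref{Qrep}. By \eqref{cayley} and Plancherel's theorem in $\tau$,
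\[
\int_\D Q\,s^\sigma\d\mu=\frac1{\Gamma(k)}\int_0^\infty|g(y)|^2y^{k-1}\int_0^\infty s^{k+\sigma-2}e^{-sy}\d s\d y
=\frac{\Gamma(k-1+\sigma)}{\Gamma(k)}\,I(1).
\]
This is \eqref{Irep} for $\zeta=1$. Replacing $c_n$ by $c_n\zeta^n$ replaces $Q(z)$ by $Q(\zeta z)$, which gives the general case.
\end{proof}

\section{Proofs of the main results}

We prove Theorem \ref{thm-gen} in the first three steps, and the remaining statements in the last two.

\smallskip
\noindent{\bf Step 1.} We reduce to one spherical harmonic degree. Write $f=\sum_{\ell\ge0}f_\ell$, where $f_\ell$ has degree $\ell$ on every sphere about the origin. The evolution preserves this decomposition, and the pieces are orthogonal for any radial weight. Minkowski's inequality in $L^{1/\sigma}(\R)$ gives
\begin{equation}\label{mink}
S(f)\le\sum_{\ell\ge0}S(f_\ell).
\end{equation}

Fix $\ell$ and put $k=d/2+\ell\ge1$. Write
\[
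f_\ell(x)=\sqrt2\,|x|^{1-d/2}g(|x|^2)(x/|x|),
\]
where $g$ takes values in the Hilbert space of $\HH$-valued spherical harmonics of degree $\ell$. Then $\|g\|_2=\|f_\ell\|_2$. Under this correspondence, the terms of $g=\sum c_ne_n$ are eigenfunctions of $H=\frac12(-\Delta+|x|^2)$ with eigenvalues $2n+k$.

The lens transform (see \cite{Tao}) states that if $2t=\tan\theta$ with $|\theta|<\pi/2$, then
\[
|e^{it\Delta}f_\ell(x)|=(\cos\theta)^{d/2}\,\big|(e^{-i\theta H}f_\ell)(x\cos\theta)\big|.
\]
So the inner integral in $S(f_\ell)$ equals $(\cos\theta)^{2\sigma}I(e^{-2i\theta})$, with $I$ as in \eqref{defFI}. Since $\d t=\d\theta/(2\cos^2\theta)$, we obtain
\begin{equation}\label{lens}
S(f_\ell)=(\pi/2)^\sigma\|I\|_{L^{1/\sigma}(\T)}.
\end{equation}

\smallskip
\noindent{\bf Step 2.} Assume that $\|g\|_2=1$, and let $T=\max Q$. We claim that
\begin{equation}\label{key}
\|I\|_{L^{1/\sigma}(\T)}\le\frac{\Gamma(k-\sigma)}{\Gamma(k)}\big[1-\gamma_k(1-T)\big],
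\qquad\gamma_k=\frac{\lambda\,(k^2-k+\lambda)}{500\,k^3}.
\end{equation}

Take $\phi\ge0$ with $\|\phi\|_a=1$, where $a=1/(1-\sigma)$ is the exponent dual to $1/\sigma$. By \eqref{Irep},
\begin{equation}\label{dual}
\int_\T I\phi\d\zeta=\frac{\Gamma(k)}{\Gamma(k-1+\sigma)}\int_\D Q\,h_\phi\d\mu.
\end{equation}
Applying Lemma \ref{lem-poisson} to each superlevel set of $Q$ gives
\[
\int_\D Q\,h_\phi\d\mu=\int_0^\infty\int_{\{Q>v\}}h_\phi\d\mu\d v\le\int_0^\infty Q^*(r)\eta(r)\d r.
\]

If $g=e_0$ and $\phi=1$, then $Q(z)=Q_0(m(z))$ and $I\equiv\Gamma(k-\sigma)/\Gamma(k)$. So \eqref{dual} also shows that
\[
B:=\int_0^\infty Q_0(r)\eta(r)\d r=\frac{\Gamma(k-\sigma)\Gamma(k-1+\sigma)}{\Gamma(k)^2}.
\]
Write $\eta(r)=\int_r^\infty|\eta'(m)|\d m$. Fubini's theorem and Lemmas \ref{lem-eta} and \ref{lem-stab} yield
\[
B-\int_0^\infty Q^*\eta\d r=\int_0^\infty D(m)\,|\eta'(m)|\d m\ge\frac{\lambda(1-T)}{500\,k^2}.
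\]

By the log-convexity of $\Gamma$, we have $\Gamma(k+\beta)\le k^\beta\Gamma(k)$ for $0\le\beta\le1$. Using this with $\beta=1-\sigma$ and $\beta=\sigma$ gives
\[
B\le\frac{k}{(k-\sigma)(k-1+\sigma)}=\frac{k}{k^2-k+\lambda}.
\]
Hence $\int Qh_\phi\d\mu\le B[1-\gamma_k(1-T)]$. Inserting this in \eqref{dual} and taking the supremum over $\phi$ proves \eqref{key}.

\smallskip
\noindent{\bf Step 3.} We now sum over the degrees. For every $\ell\ge0$, \eqref{lens} and \eqref{key} give
\begin{equation}\label{sector}
S(f_\ell)\le K^2\,\frac{(d/2-\sigma)_\ell}{(d/2)_\ell}\,\|f_\ell\|_2^2.
\end{equation}
When $\ell\ge1$ the fraction is at most $1-2\sigma/d\le1-\gamma$.

For $\ell=0$ we keep the remainder in \eqref{key}. Note that $\gamma_1=\lambda^2/500$, and that $\gamma_k\ge\lambda/(1500k)$ for $k\ge3/2$. So $\gamma_{d/2}\ge\gamma$ in all cases.

Let $T$ be the number attached to $f_0/\|f_0\|_2$, with $T=0$ if $f_0=0$. The functions $s^{k/2}\Gamma(k)^{-1/2}y^{(k-1)/2}e^{-yw/2}$ in \eqref{Qrep} have norm one. For $k=d/2$ they correspond, up to constant factors, to all the centered Gaussians. It follows that
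\[
\Dist^2(f,\G_\HH)=\|f\|_2^2-T\|f_0\|_2^2=(1-T)\|f_0\|_2^2+\sum_{\ell\ge1}\|f_\ell\|_2^2.
\]
Together with \eqref{mink}, this proves \eqref{gen}.

By \eqref{lens}, the function $f=e^{-|x|^2/2}a$ satisfies $S(f)=K^2\|f\|_2^2$. The ratio $S(f)/\|f\|_2^2$ is invariant under dilations and time translations, so the same holds on all of $\G_\HH$. Conversely, if $S(f)=K^2\|f\|_2^2$, then $\Dist(f,\G_\HH)=0$. The maximum $T$ is attained, so $f\in\G_\HH$. This proves Theorems \ref{thm-gen} and \ref{thm-weight}.

\smallskip
\noindent{\bf Step 4.} To prove Theorem \ref{thm-riesz}, assume that $\|f\|_2=1$. Regard $f\otimes f$ as a function $\mathbf f$ of $x_-$ with values in $\HH=L^2(\R^d,\d x_+)$. The product $u(x,t)u(y,t)$ equals $e^{it\Delta_+}e^{it\Delta_-}\mathbf f$, and $e^{it\Delta_+}$ is unitary on $\HH$. Since $|x-y|=\sqrt2|x_-|$, the left side of the inequality is $2^{-\sigma}S(\mathbf f)$.

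By Lemma \ref{lem-fock},
\[
\Dist^2(\mathbf f,\G_\HH)=\inf_{\re b>0}\big(1-\|\Pi_b(f\otimes f)\|_2^2\big)\ge c_d\Dist^2(f,\mathfrak G),
\]
so the inequality follows from \eqref{gen}.

If $f\in\mathfrak G$, then $\mathbf f\in\G_\HH$ and equality holds. Conversely, equality gives $\Pi_b(f\otimes f)=f\otimes f$ for some $b$. The proof of Lemma \ref{lem-fock} then gives $\max Q=1$, which means that $f\in\mathfrak G$.

\smallskip
\noindent{\bf Step 5.} For Corollary \ref{cor-ang} we use Beckner's inequality \cite{Be}. It states that for $2\le p<\infty$ and $Y=\sum Y_\ell$ on $\mathbb S^n$ with normalized measure,
\[
\|Y\|_p^2\le\sum_{\ell\ge0}\frac{(n/p')_\ell}{(n/p)_\ell}\,\|Y_\ell\|_2^2.
\]
Take $n=d-1$, $k=d/2$ and $\vartheta=(2k-1)/(2k-\sigma)\le1$. For our exponent $p$ we have $n/p'=\vartheta k$ and $n/p=\vartheta(k-\sigma)$. For each $j\ge0$,
\[
\frac{j+\vartheta k}{j+\vartheta(k-\sigma)}\le\frac{j+k}{j+k-\sigma}.
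\]
Apply Beckner's inequality on each sphere, and then Minkowski's inequality in time. With \eqref{sector} this gives
\[
\big\||x|^{-2/q}M_pu\big\|_{L^q_tL^2_x}^2\le\sum_{\ell\ge0}\frac{(k)_\ell}{(k-\sigma)_\ell}\,S(f_\ell)\le K^2\|f\|_2^2.
\]
For $f\in\G$ we have $M_pu=|u|$, so equality holds. \qed

\section{Concluding Remarks}\label{final}

\subsection{The size of the stability constant}
Let $k=d/2$ and $f(x)=(k-|x|^2)e^{-|x|^2/2}$, which corresponds to $g=e_1$. Then $I$ is constant, and
\[
\frac{S(f)}{K^2\|f\|_2^2}=\frac1{k\,\Gamma(k-\sigma)}\int_0^\infty(k-y)^2y^{k-\sigma-1}e^{-y}\d y=1-\frac\lambda k.
\]
For this function, $T=\max_{0<r<1}kr(1-r)^k=(k/(k+1))^{k+1}<1/e$. So Theorem \ref{thm-weight} cannot hold with any $\gamma\ge4\lambda/d$. For $d\ge3$, the optimal stability constant therefore lies between $\lambda/(750d)$ and $4\lambda/d$.

\subsection{A dual point of view}
Estimate \eqref{St} is equivalent to a bound for $\iint V|u|^2\d x\d t$ in terms of the norm of the potential $V$ in $L^{1/(1-\sigma)}_tL^{d/2\sigma}_x$, where $\sigma=2/q$. Theorem \ref{thm-weight} gives the sharp bound
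\[
\iint V|u|^2\d x\d t\le K^2\,\Big\|\sup_x|x|^{2\sigma}|V(x,\cdot)|\Big\|_{L^{1/(1-\sigma)}(\R)}\|f\|_2^2.
\]
If $V\ge0$ is radially nonincreasing in $x$, the supremum is a constant multiple of its weak $L^{d/2\sigma}$ norm. So the dual problem is solved for such potentials when they are measured in weak Lebesgue spaces.

The proof relies on the positivity of the kernel in \eqref{Irep}. We know of no such representation for a general potential, and this is what prevents us from reaching the Lebesgue norms in \eqref{St}.

\end{document}
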